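# Complete coding and stability of soliton complexes in the nonlinear Schrödinger equation with a cosine nonlinear lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the one-dimensional cubic nonlinear Schrödinger equation with nonlinearity coefficient $\alpha+\cos2x$, $|\alpha|<1$, at frequencies $\omega<0$. Lebedev, Alfimov and Malomed conjectured that its real stationary states are labelled, one to one, by the bi-infinite sequences over an infinite alphabet. We prove this when $(1-\alpha)\big(|\omega|+(1+\alpha)^{-1}\big)$ exceeds an absolute constant, with no bound on the amplitude of the states. The classification fails when the same quantity is small. We then determine the stability of every soliton code at large $|\omega|$: the soliton is spectrally stable if and only if all its peaks alternate in sign. In particular, the single-cell dipole is one of infinitely many stable single-cell multipoles.

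> **A nonlinear lattice with alternating focusing and defocusing layers supports infinitely many solitons. Computations have suggested that each is specified by one symbol per cell, and that only the fundamental soliton, the dipole and a few bound states are stable. Here the symbolic description is proved, and its range of validity is found up to a constant factor. Stability at large frequency is then read off from the symbols. Any finite distribution of peaks among the cells turns out to be stable for exactly one choice of relative signs.**

## I. Introduction

A periodic modulation of the scattering length in a Bose–Einstein condensate, or of the Kerr coefficient in a waveguide, creates a nonlinear lattice [1]. The basic model is
$$i\Psi_t+\Psi_{xx}+P(x)|\Psi|^2\Psi=0,\qquad P(x)=\alpha+\cos2x,\quad|\alpha|<1.\tag{1}$$

Lebedev, Alfimov and Malomed [2] applied the coding technique of Ref. [3] to Eq. (1). On numerical grounds they conjectured that, for suitable parameters, the nonsingular stationary states correspond bijectively to sequences over an infinite alphabet. They also found numerically a stable dipole soliton confined to one cell. The higher single-cell solitons that they tested were unstable, as were most complexes.

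Later, a coding of the solutions below a given amplitude by a finite alphabet was proved for piecewise constant $P$ [4]. For general periodic and quasiperiodic coefficients, sufficient conditions for coding are known and are checked numerically [5,6]. Variational and topological methods for equations with sign-changing weights give solutions with prescribed large numbers of zeros [7,8], and positive solutions with prescribed bumps [9], but not their uniqueness. Exact counts are available for positive solutions of related boundary-value problems [10].

The objective of this work is to prove the full coding for Eq. (1) and to classify the stability of the resulting solitons. The key fact is that $\log P$ is strictly concave wherever $P>0$. We exploit it by comparing solutions of the linearized equation with a combination of $u$ and $u'$, in the manner of the Kolodner–Coffman uniqueness method [11,12].

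Section II establishes the coding. Section III gives the stability criterion and proves its instability part. Section IV proves the stability of dipoles, multipoles and their complexes, and Section V concludes.

## II. Stationary modes

For $\Psi=u(x)e^{-i\omega t}$ with real $u$ and $\omega=-\kappa^2$, $\kappa>0$, Eq. (1) becomes
$$u''=\kappa^2u-Pu^3.\tag{2}$$
A solution is *regular* if it exists on all of $\mathbb R$. A *soliton* is a nonzero solution that tends to zero at $\pm\infty$. Put
$$a=\tfrac12\arccos(-\alpha),\qquad b=\frac\pi2-a,\qquad \nu=b\Big(\kappa+\frac1a\Big).$$
Then $P=2\sin(a+x)\sin(a-x)$, so the focusing and defocusing layers have widths $2a$ and $2b$. Since $1+\alpha=2\sin^2a$ and $1-\alpha=2\sin^2b$, the number $\nu^2$ is comparable to the quantity in the abstract.

The cells are $I_j=[x_j,x_{j+1}]$, with junctions $x_j=(j-\frac12)\pi$. We write $I=I_0$.

### A. The coding procedure

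As in Ref. [2], let $T:(u,u')(0)\mapsto(u,u')(\pi)$ be the Poincaré map. Let $\Delta_0$ be the set of initial data whose solutions exist on $[-\pi,\pi]$, and let $\Delta$ be the set of data of regular solutions.

**Theorem 1.** *There is an absolute constant $\nu_1$ such that the following holds for $\nu\ge\nu_1$.*

*(a) The connected components of $\Delta_0$ are sets $D_n$, $n\in\mathbb Z$, each homeomorphic to the plane, with $0\in D_0$. A nonzero solution with data in $D_n$ has between $|n|-1$ and $|n|+1$ zeros in $I$.*

*(b) Define the code $(n_j)$ of a regular solution by $(u,u')(j\pi)\in D_{n_j}$. The code map is a homeomorphism of $\Delta$ onto $\mathbb Z^{\mathbb Z}$ and conjugates $T$ to the shift.*

*(c) A nonzero regular solution is a soliton if and only if only finitely many $n_j$ are nonzero.*

In the notation of Ref. [2], $D_0$ is $O$, odd $n$ give the components $A_k$, and the remaining $n$ give the $B_k$. The theorem applies to every $\alpha$ when $|\omega|\ge(\nu_1/b)^2$. It applies to every $\omega<0$ when $\alpha$ is close enough to $-1$. Its hypothesis is optimal up to the value of the constant.

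**Theorem 2.** *There is an absolute constant $\nu_0>0$ with the following property. If $\nu\le\nu_0$, there is $Z_0=Z_0(\alpha,\omega)$ such that a regular solution with more than $Z_0$ zeros in $I_{-1}$ has at least two zeros in $I_0$. In particular, the conclusion of Theorem 1 fails.*

### B. Estimates in one cell

In Section II, $c$ and $C$ denote positive absolute constants, and $\nu$ is large except in the proof of Theorem 2. Put
$$M=\frac8{b^2},\qquad K=\kappa+\frac1b,\qquad H=\tfrac12u'^2-\tfrac12\kappa^2u^2+\tfrac14Pu^4.$$
Since $H'=P'u^4/4$, the function $H$ increases on the left half of $I$ and decreases on the right half. On $(-a,a)$ define
$$q=\frac{P'}{2P}=\tfrac12[\cot(a+x)-\cot(a-x)],\qquad\text{so that}\qquad q'\le-\frac1{2(a+x)^2}.\tag{3}$$

**Lemma 1.** *(a) If $u$ exists on $[x_j,x_j+b/2]$ and $|u(x_j)|\ge M$, then $uu'(x_j)<0$. The mirror statement holds to the left of $x_j$.*

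*(b) If $u$ exists on $I$ and $|u(x_0)|\le M$, then $|u'(x_0)|\le CMK$ and $|u''(x_0)|\le CMK^2$.*

*(c) No solution starting in $[-a,a]$ collapses there. If the data at a point of $(-a,a)$ tend to infinity, so does the number of zeros near that point.*

*Proof.* In a defocusing layer, $|u|$ is convex and $|P|\le2b^2$. For $|x-x_j|\le b/2$ we also have $-P\ge b^2/3$. In this interval, a solution starting with $u=u_*>0$ and $u'\ge0$ obeys $u'^2\ge b^2(u^4-u_*^4)/6$. It therefore collapses within a distance $\sqrt6\,\pi/(2bu_*)<4/(bu_*)$. This proves (a).

In (b), the same argument gives $|u|\le2M$ on $[x_0,x_0+b/4]$, and hence $|u''|\le CMK^2$ there. Interpolation on an interval of length $1/(4K)$ bounds $u'$.

For (c), the energy $H+\kappa^2u^2\ge0$ grows at a logarithmic rate of at most $2\kappa+2|q|$. When $x$ moves away from $0$, the rate is at most $2\kappa$. This excludes collapse. Finally, rescale $u(x)=Aw(A(x-x_*))$, where $A=|u(x_*)|+|u'(x_*)|^{1/2}\to\infty$. Along subsequences, $w$ tends to a nonzero solution of $w''+P(x_*)w^3=0$, which oscillates. ∎

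Call a solution on $I$ *admissible* if $|u(x_0)|,|u(x_1)|\le M$. By Lemma 1(a), every solution with data in $\Delta_0$ is admissible. For $-a<x\le0$ put
$$s=x+a,\qquad\ell=(\kappa+1/s)^{-1},\qquad\Theta(x)=\ell\int_{-a}^xPu^2.$$
If $u\not\equiv0$, then $\Theta$ is strictly increasing.

Let $\epsilon_0\le1/12$ be a small absolute constant, fixed in Lemma 2. An admissible $u$ is *quiet* if $\Theta(0)<\epsilon_0$ for both $u(x)$ and $u(-x)$. Otherwise it is *active*. Let $x_-$ be the largest $x\le0$ with $\Theta(x)\le\epsilon_0$, and define $x_+\ge0$ by reflection. We call $[x_-,x_+]$ the *core* and the other two parts of $I$ the *tails*.

On $H^1(I)$ introduce the forms
$$\|\varphi\|^2=\int_I(\varphi'^2+\kappa^2\varphi^2),\qquad Q_m(\varphi)=\|\varphi\|^2-m\int_IPu^2\varphi^2,\quad m=1,3.$$
Note that $Q_3=3Q_1-2\|\cdot\|^2$.

**Lemma 2.** *If $u$ is quiet, then $Q_3\ge\frac12\|\cdot\|^2$. Hence $Q_1$ is also positive definite.*

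*Proof.* We may assume $u\not\equiv0$. Let $m_+=\int_{-a}^aPu^2<2\epsilon_0(\kappa+1/a)$. If $\kappa a\ge1$, then $m_+\le4\epsilon_0\kappa$ and $\sup\varphi^2\le C\|\varphi\|^2/\kappa$, which suffices.

If $\kappa a<1$, put $\tau=\min\{b,1/(24m_+)\}$. The ratio $\tau/a\ge\min\{\nu/2,1/(96\epsilon_0)\}$ is as large as we wish. By symmetry, assume that $\bar u=\max_{[-a,a]}|u|$ is attained at a point where $u>0$ and $u'\ge0$. To the right of that point, $u'\ge-\bar um_+$ as long as $u>0$. Thus $u\ge\bar u/2$ on $[a,a+\tau]$.

Now $|P(a+t)|\ge2\sin^2t$ for $0\le t\le b$, and $m_+\le4a^3\bar u^2$. Therefore
$$m_-:=\int_a^{a+\tau}|P|u^2\ge c\bar u^2\tau^3\ge4m_+.$$
For $|x|\le a$ we have
$$\varphi(x)^2\le\frac2{m_-}\int_a^{a+\tau}|P|u^2\varphi^2+4\tau\int_I\varphi'^2.$$
Multiplying by $3Pu^2$ and integrating over $[-a,a]$ proves the claim. ∎

For the rest of this subsection, $s$ and $\ell$ are evaluated at $x_-$, and $J=[x_--\ell/2,x_-]$. The left tail has length $b+s$.

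**Lemma 3.** *Let $w''=(\kappa^2-mPu^2)w$ on $[x_0,x_-]$, with $m=1$ or $3$.*

*(a) Suppose that $w(x_0),w'(x_0)\ge0$ are not both zero, or that $w(x_0)=1$ and $w'(x_0)=-\delta$ with $0<\delta\le1/(4\pi)$. Then $w>0$ on $(x_0,x_-]$, and*
$$w(x)\le Cw(x_-)e^{-\kappa(x_--x)},\qquad\min_Jw\ge cw(x_-),\qquad|w'(x_-)|\le Cw(x_-)/\ell.$$

*(b) The solution with $w(x_0)=1$ and $w(x_-)=0$ satisfies*
$$0\le w\le2e^{-\kappa(x-x_0)},\qquad|w'(x_-)|\le\frac{2\kappa}{\sinh\kappa(b+s)}\le CKe^{-\kappa(b+s)}.$$

*Proof.* (a) Take nonnegative data first. Let $w_0=w$ on $[x_0,-a]$, and continue $w_0$ as a $C^1$ solution of $w_0''=\kappa^2w_0$. Then $w_0(t)\le w_0(x)/\cosh\kappa(x-t)$ for $t\le x$. For $x\ge-a$,
$$w(x)=w_0(x)-m\int_{-a}^x\frac{\sinh\kappa(x-t)}\kappa\,Pu^2w\,dt.$$
Since $\kappa^{-1}\tanh\kappa s\le2\ell$ and $2\ell m\int_{-a}^{x_-}Pu^2\le\frac12$, it follows that $w_0/2\le w\le w_0$. This gives positivity and the first bound.

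The second bound holds because $w_0/\sinh\kappa(x+a)$ is nonincreasing for $x>-a$. The third follows from the mean value theorem and $\int_J|w''|\le Cw(x_-)/\ell$.

The solution $w_N$ with data $(1,0)$ is at least $1/2$. The solution with data $(1,-\delta)$ is $w_N(1-\delta\int_{x_0}^xw_N^{-2})$, so it lies between $w_N/2$ and $w_N$. The same bounds follow.

(b) Normalize instead by $w'(x_-)=-1$, and put $w_0=\kappa^{-1}\sinh\kappa(x_--x)$. The Volterra equation from $x_-$ and its derivative give $w_0/2\le w\le w_0$ and $-w'\ge-w_0'/2$ on $[-a,x_-]$. On $[x_0,-a]$, comparison gives $w\ge w_0/2$ and $w(x)\le w(x_0)/\cosh\kappa(x-x_0)$. Now divide by $w(x_0)$. ∎

Changing the sign of $u$ if necessary, assume $u_-:=u(x_-)\ge0$. On the left tail write
$$u=e+v,\qquad e(x_-)=0,\quad v(x_0)=0,\tag{4}$$
where $e$ and $v$ solve the equation of Lemma 3 with $m=1$. The part $e$ comes from the neighbouring cell, and $v\ge0$ comes from the core. Define
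$$\rho=Me^{-\kappa(b+s)},\qquad R=\frac1{s\sqrt{P(x_-)}}.$$
These scales satisfy
$$(1+Ks)^4\rho\le CR/\nu.\tag{5}$$
Indeed, $P(x_-)\le4(b+s)^2$. With $\sigma=s/b$ and $\beta=\kappa b$, this gives
$$(1+Ks)^4\rho/R\le16\sigma(1+\sigma)(1+\sigma+\beta\sigma)^4e^{-\beta(1+\sigma)}.$$
If $\beta\ge\nu/2$, the right side is at most $Ce^{-\beta}$. Otherwise $\sigma\le a/b\le2/\nu$, and it is at most $C\sigma$.

For a solution of the linearized equation
$$\varphi''=(\kappa^2-3Pu^2)\varphi,\tag{6}$$
put $A=u\varphi'-u'\varphi$ and $B=u'\varphi'-u''\varphi$. On $(-a,a)$ put $W=B+qA$. Differentiation gives
$$A'=-2Pu^3\varphi,\qquad B'=P'u^3\varphi,\qquad W'=q'A.\tag{7}$$

**Lemma 4.** *Let $u$ be active, and let $\varphi$ solve (6) with data $(1,-\delta)$ at $x_0$, where $0<\delta\le1/(4\pi)$. Then $u_-\ge cR$, $H(x_-)>0$ and $W(x_-)>0$.*

*Proof. Step 1: the energy, assuming $u_-\ge cR$.* By Lemma 3 and (5), we have $v>|e|$ and $u\ge cu_-$ on $J$. Concavity of the sine gives $P\ge P(x_-)/4$ on $J$. Let $q_-=q(x_-)\in[0,1/s]$. From (3) and (5),
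$$G:=\int_J(q-q_-)P\ge\frac{c\ell^2}{s^4R^2},\qquad K\Big(K+\frac1s\Big)\rho\le\frac C\nu\,Gu_-^3.\tag{8}$$

There is a point of the tail to the left of $J$ where $H\ge-CK^2\rho u_-$. If $u(x_0)\le0$, take a zero of $u$. Otherwise take a point where $e=v$. At that point $u\le4M$ and $u^2=4ev\le C\rho u_-$, which gives the bound.

The function $H$ increases on the tail, and $H'\ge\frac12(q-q_-)Pu^4$ on $J$. Hence (8) yields
$$H(x_-)\ge cGu_-^4.\tag{9}$$

*Step 2: the amplitude when $\Theta(x_-)=\epsilon_0$.* Lemma 3 and $\ell\le b/\nu$ give
$$\epsilon_0\le2\ell\int_{-a}^{x_-}P(v^2+e^2)\le C\ell^2P(x_-)u_-^2+CM^2\ell^3(b+\ell)\le C\Big(\frac{\ell u_-}{sR}\Big)^2+\frac C{\nu^3}.$$
Thus $u_-\ge cRs/\ell\ge cR$. By Step 1, $H(x_-)\ge cR^2/\ell^2$.

*Step 3: the amplitude when $\Theta(x_-)<\epsilon_0$.* Now $x_-=0$ and $s=a$. Since $u$ is active, Step 2 applies to the right tail. The ratio $R/\ell$ decreases with $s$, so $H(0)\ge H(x_+)\ge cR^2/\ell^2$. On the other hand, Lemma 3 and (5) give
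$$H(0)\le\tfrac12u'(0)^2+\tfrac14P(0)u_-^4\le\frac{CR^2}{\ell^2}\Big[\Big(\frac{u_-}R\Big)^2+\Big(\frac{u_-}R\Big)^4+\frac1{\nu^2}\Big].$$
Again $u_-\ge cR$. Thus (8) and (9) hold in both cases.

*Step 4: the sign of $W$.* By (7),
$$W(x_-)=B(x_0)+q_-A(x_0)+\int_{x_0}^{x_-}(P'-2q_-P)u^3\varphi\,dx.$$
With $t=x-x_0$, the weight satisfies $0\le P'-2q_-P\le4t+4b^2/s$. The interval $J$ contributes at least $cGu_-^3\varphi(x_-)$. By Lemmas 1(b) and 3, the boundary terms have modulus at most $CK(K+1/s)\rho\varphi(x_-)$.

Where $u<0$, we have $|u|\le|e|$. The negative part of the integral is therefore at most
$$CM^2\rho\varphi(x_-)\int_0^{b+s}\Big(t+\frac{b^2}s\Big)e^{-2\kappa t}dt\le CK\Big(K+\frac1s\Big)\rho\varphi(x_-).$$
Here we used that $\kappa b\ge1$ or $a\le b$. Now (8) gives $W(x_-)>0$. ∎

### C. The symbol of a cell

Assign the symbol $n=0$ to a quiet solution. If $u$ is active, its zeros divide the core into $k\ge1$ intervals, which we call *peaks*. Assign it the symbol $n=k\operatorname{sgn}u(x_-)$.

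**Lemma 5.** *There is $\delta=\delta(\kappa)>0$ such that the following holds for every admissible $u$ with symbol $n$.*

*(a) $Q_3$ is negative definite on an $|n|$-dimensional subspace of $H_0^1(I)$.*

*(b) $Q_3(\varphi)-\delta[\varphi(x_0)^2+\varphi(x_1)^2]$ is positive definite on a subspace of $H^1(I)$ of codimension $|n|$.*

*Proof.* For $n=0$, use Lemma 2 and choose $\delta\le1/(4\pi)$ small. By symmetry, it remains to treat $n=k>0$.

(a) Replace $u$ by $v$ of (4) on the left tail, and do likewise on the right tail. Split the resulting function at the zeros in the core. This gives $k$ functions in $H_0^1(I)$ with nonoverlapping supports.

When $Q_1$ of such a function is integrated by parts, only the corners at $x_\pm$ contribute. The left corner contributes at most $2M\kappa u_-/\sinh\kappa(b+s)$. The left tail contributes at least $\kappa u_-^2\coth\kappa(b+s)$ to $\|\cdot\|^2$. By Lemma 4 and (5), $u_-\cosh\kappa(b+s)>3M$. The same holds on the right. Hence $Q_3=3Q_1-2\|\cdot\|^2$ is negative on each of the $k$ functions.

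(b) Lemma 4 gives $H(x_\pm)>0$, so $H>0$ throughout the core. There,
$$\Gamma:=u'^2-uu''=2H+\tfrac12Pu^4>0.$$
Use Prüfer angles, $(f,f')=r(\sin\theta_f,\cos\theta_f)$, with $\theta_u(x_-)\in(0,\pi)$. Let $\theta_Y$ be the corresponding angle of the vector
$$Y=(u'+qu,\;u''+qu').$$
Since $Y_1u'-Y_2u=\Gamma>0$, we may take $\theta_u<\theta_Y<\theta_u+\pi$ on the core. Moreover, $W=Y_1\varphi'-Y_2\varphi$ is a positive multiple of $\sin(\theta_Y-\theta_\varphi)$.

Let $\varphi$ be as in Lemma 4, with $\theta_\varphi(x_0)\in(0,\pi)$. Then $\theta_\varphi(x_-)\in(0,\pi)$ and $W(x_-)>0$, so $\theta_\varphi<\theta_Y$ at $x_-$. At a first point of equality we would have $(\varphi,\varphi')=\gamma Y$ with $\gamma>0$. Then (7) would give $W'=-\gamma q'\Gamma>0$, which is impossible at such a point. Thus $\theta_\varphi<\theta_Y$ on the whole core, however large $k$ is.

Let $\psi$ solve (6) with $\psi(x_1)=(-1)^k$ and $\psi'(x_1)=\delta\psi(x_1)$. By Lemma 3 we may take $\theta_\psi\in(k\pi,(k+1)\pi)$ on the right tail. At $x_+$, the signs of $\psi$ and $u$ are opposite. The mirror image of Lemma 4 therefore gives $\sin(\theta_Y-\theta_\psi)<0$ there. Since $\theta_Y<\theta_u+\pi<(k+1)\pi$, we obtain $\theta_Y<\theta_\psi$ at $x_+$.

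Angles of solutions of (6) preserve their order. Hence
$$\theta_\varphi(x_1)<\theta_\psi(x_1)=k\pi+\operatorname{arccot}\delta.$$
By Sturm's oscillation theorem, the $(k+1)$st eigenvalue of the Robin problem associated with the form in (b) is positive. ∎

A solution of (6) is $Q_3$-orthogonal to $H_0^1(I)$. Lemma 5 therefore implies that every nonzero solution of (6) satisfies
$$[\varphi\varphi']_{x_0}^{x_1}=Q_3(\varphi)>\delta[\varphi(x_0)^2+\varphi(x_1)^2].\tag{10}$$
Otherwise the form in (b) would be nonpositive on a space of dimension $|n|+1$.

In particular, the Dirichlet problem for (6) is nondegenerate and has Morse index $|n|$. The index and, for active $u$, the sign of $u(x_-)$ persist under small changes of $u$. Thus the symbol is locally constant.

**Lemma 6.** *Let $\Sigma_n$ be the set of admissible solutions with symbol $n$. The map $u\mapsto(u(x_0),u(x_1))$ is a homeomorphism of $\Sigma_n$ onto $[-M,M]^2$, with smooth inverse.*

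*Proof.* A nonzero quiet solution has at most one zero, because $Q_1>0$. By Lemma 3(a), a tail contains at most one zero. Hence nonzero members of $\Sigma_n$ have between $|n|-1$ and $|n|+1$ zeros.

By Lemma 1(c), $\Sigma_n$ is bounded on $[-a,a]$. Convexity of $|u|$ extends the bound to $I$, so $\Sigma_n$ is compact. By nondegeneracy, the boundary map is a local diffeomorphism, and thus a finite covering of the square. It remains to show that exactly one point lies over $(0,0)$.

For $n=0$ this point is $u=0$. For $n>0$, consider the solutions $u_t$ with data $(0,t)$ at $x_0$. By comparison, the values $t>0$ for which $u_t$ reaches $-a$ form an interval $(0,t_*)$. The data at $-a$ tend to infinity as $t\to t_*$.

Let $Z(t)$ count the zeros of $u_t$ in $(x_0,x_1)$ before any collapse. Then $Z=0$ for small $t$, and $Z\to\infty$ as $t\to t_*$ by Lemma 1(c). The function $Z$ is locally constant unless $u_t(x_1)=0$. This includes values of $t$ with collapse: then $uu'>0$ somewhere in $(a,x_1)$, an open condition that rules out later zeros.

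If $u_t(x_1)=0$ and $Z(t)=k-1$, then $e=0$ on both tails and the symbol is $k$. Thus $\partial_tu_t$ has exactly $k$ interior zeros and has sign $(-1)^k$ at $x_1$. As $t$ increases through this value, $Z$ jumps from $k-1$ to $k$. Every $k\ge1$ therefore occurs exactly once. Negative symbols follow from $u\mapsto-u$. ∎

### D. Proofs of the coding theorems

*Proof of Theorem 1.* Let $E_n(p,p')$ be the action
$$\int_I\big(\tfrac12u'^2+\tfrac12\kappa^2u^2-\tfrac14Pu^4\big)\,dx$$
of the member of $\Sigma_n$ with end values $p,p'$. Its gradient is $(-u'(x_0),u'(x_1))$. By (10), its Hessian is at least $\delta$. Hence the difference $y$ of two members of $\Sigma_n$ satisfies
$$[yy']_{x_0}^{x_1}\ge\delta[y(x_0)^2+y(x_1)^2].\tag{11}$$

Suppose two solution pieces meet at a junction with common value $p$. The derivative of their total action with respect to $p$ is $u'(x_j-0)-u'(x_j+0)$. By Lemma 1(a), it is positive at $p=M$ and negative at $p=-M$. Minimization over $|p|\le M$ therefore joins the pieces smoothly.

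(a) Let $D_n\subset\Delta_0$ be the open set of data with symbol $n$. Prescribe arbitrary values at $\pm(\pi-a)$. On the two defocusing intervals between these points and $I$, the action is strictly convex and coercive. The Dirichlet problems there have unique solutions, whose actions are smooth convex functions of the end values.

Adding $E_n$ gives a strictly convex function of $(p,p')$ with an interior minimum. So exactly one solution with symbol $n$ takes the prescribed values. It extends to $[-\pi,\pi]$ by Lemma 1(c). We obtain a continuous bijection $D_n\to\mathbb R^2$, which is a homeomorphism by invariance of domain. The zeros were counted in Lemma 6.

(b) Given a code, minimize $\sum_{|j|\le m}E_{n_j}(p_j,p_{j+1})$ over $|p_j|\le M$. This gives a solution with the required symbols on $2m+1$ cells. Compactness of the sets $\Sigma_n$ and a diagonal argument give a regular solution with the whole code.

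Let $y$ be the difference of two regular solutions with the same code. By Lemma 1, $y(x_j)$ and $y'(x_j)$ are bounded. Summing (11) gives $\sum_jy(x_j)^2<\infty$, so $yy'(x_j)\to0$ as $j\to\pm\infty$. Summing again gives $y(x_j)=0$ for all $j$. By Lemma 6, $y=0$.

The code map is continuous because symbols are locally constant. Its inverse is continuous by compactness of the $\Sigma_n$ and uniqueness.

(c) A soliton is quiet in all distant cells. Conversely, if $n_j=0$ for large $|j|$, apply (11) in those cells to $u$ and $0$. This gives $u(x_j)\to0$, and Lemma 6 then gives $u\to0$. ∎

*Proof of Theorem 2.* Put $x=-a+bt$ and $u=b^{-2}U(t)$. Then
$$U''=(\kappa b)^2U-\tilde PU^3,\qquad\tilde P=2b^{-2}\sin(bt)\sin(b(t+2)).$$
As $\nu\to0$, we have $\kappa b\to0$, $b\to0$, and $\tilde P\to2t(t+2)$ locally in $C^1$.

There is an absolute $c>0$ such that data of norm at most $c$ at $t=0$ stay of norm at most $1$ on $[-2,0]$. By Lemma 1(c) and compactness, these solutions are uniformly bounded on the preceding focusing layer. By Sturm comparison, the nonzero ones have at most some number $Z_0(\alpha,\omega)$ of zeros in $I_{-1}$.

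It remains to show that, for small $\nu$, data of norm greater than $c$ produce two zeros in $I_0$. Take a sequence of counterexamples with $\nu\to0$.

If the data are bounded, a subsequence tends to a nonzero solution of $U''=-2t(t+2)U^3$ on $t\ge0$. This solution has infinitely many simple zeros. Indeed, an eventually positive solution would be concave, hence nondecreasing, which forces $U''\to-\infty$.

If the data are unbounded, the energy and rescaling arguments of Lemma 1(c) give unbounded data at $t=1$ and arbitrarily many zeros near it. Both cases are contradictory. ∎

## III. The linear-stability analysis

Perturbations of a soliton proportional to $e^{i\Omega t}$ obey
$$L_+v=\Omega w,\qquad L_-w=\Omega v,\tag{12}$$
where
$$L_+=-\partial_x^2+\kappa^2-3Pu^2,\qquad L_-=-\partial_x^2+\kappa^2-Pu^2.$$
The essential spectrum is real. The soliton is *spectrally stable* if all eigenvalues $\Omega$ are real as well.

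Replace each nonzero symbol $n_j$ by $|n_j|$ alternating signs, beginning with $\operatorname{sgn}n_j$. This lists the signs $\sigma_1,\dots,\sigma_N$ of all $N=\sum|n_j|$ peaks. Let $m$ be the number of indices with $\sigma_i=\sigma_{i+1}$. The code is *alternating* if $m=0$. We write $\operatorname{ind}$ for the number of negative eigenvalues.

**Theorem 3.** *Let $\nu\ge\nu_1$. For every soliton, $L_+$ is invertible, $\operatorname{ind}L_+=N$, and $\operatorname{ind}L_-=N-1-m$. If $m\ge1$, the soliton is exponentially unstable.*

**Theorem 4.** *Fix $\alpha\in(-1,1)$ and an alternating soliton code. The soliton with this code is spectrally stable for all sufficiently large $|\omega|$.*

*Proof of Theorem 3.* The form of $L_+$ is the sum of the cell forms $Q_3$. By Lemma 5, it is negative definite on a space of dimension $N$ and positive definite on a space of codimension at most $N$. This proves the claims about $L_+$.

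Since $L_-u=0$, the index of $L_-$ is the number of zeros of $u$. Outside the cores of the active cells, the line consists of quiet cells and tails. The form $Q_1$ is positive on a quiet cell by Lemma 2. On a tail it is positive for functions vanishing at the end next to the core, because the Neumann solution of Lemma 3(a) is positive.

The form of $L_-$ vanishes on the restriction of $u$ to any nodal interval. Hence no nodal interval, finite or infinite, lies outside these cores. Between consecutive cores there is thus one zero if the adjacent peaks have opposite signs, and none otherwise. There are no zeros beyond the outermost cores. The total is $N-1-m$.

The Jones–Grillakis criterion [13,14] states that there is a real positive growth rate $i\Omega$ whenever $\operatorname{ind}L_+-\operatorname{ind}L_-\ge2$. Here the difference is $m+1$. ∎

## IV. Dipoles, multipoles and their complexes

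We now prove Theorem 4. At large $|\omega|$, each occupied cell holds a chain of narrow peaks. The formal description of such chains by a perturbed complex Toda lattice is known [15]. We use a Lyapunov–Schmidt reduction [16,17] and count eigenvalues by the graphical interpretation of the Krein signature [18]. The main issue is to exclude resonances between the phase oscillations of one chain and the position oscillations of the same or another chain.

Put $\varepsilon=1/\kappa$, $X=\kappa x$ and $u=\kappa(1+\alpha)^{-1/2}U(X)$. Then
$$U''-U+pU^3=0,\qquad p=1-6h\hat X^2+O(\varepsilon^4\hat X^4),\qquad h=\frac{\varepsilon^2}{3(1+\alpha)}.$$
A hat means that the coordinate is measured from the centre of its cell. We divide $L_\pm$ and $\Omega$ by $\kappa^2$. Constants may now depend on $\alpha$ and the code, and $O_*(\varepsilon^k)$ means $O(\varepsilon^k|\log\varepsilon|^C)$.

### A. The chains of peaks

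For peak positions $\xi_1,\dots,\xi_N$, put $d_i=\xi_{i+1}-\xi_i$ and
$$F(\xi)=\frac h2\sum_i\hat\xi_i^{\,2}+{\sum_i}'e^{-d_i}.$$
The primed sum runs over neighbours in the same cell. The function $F$ is strictly convex and coercive; let $\xi^0$ be its minimum point. Its Hessian there is $h(1+\mathcal M)$, where
$$f^{\mathsf T}\mathcal Mf={\sum_i}'\tau_i(f_{i+1}-f_i)^2,\qquad\tau_i=e^{-d_i}/h.$$
If $r$ cells are occupied, $\mathcal M$ has $r$ blocks and $r$ zero eigenvalues. Define $\Lambda$ by $\Lambda e^\Lambda=1/h$.

**Lemma 7.** *At $\xi^0$ we have $\hat\xi_i=O(\Lambda)$. The $\tau_i$ and the nonzero eigenvalues of $\mathcal M$ are comparable to $\Lambda$. There is $\eta\in(0,\frac14)$ such that, for small $\varepsilon$,*
$$|\mu-\mu'-1|\ge3\eta\qquad\text{for all eigenvalues }\mu,\mu'\text{ of }\mathcal M.$$

*Proof.* Consider a cell with $n$ peaks, numbered from $1$, and put $\tau_0=\tau_n=0$. The equilibrium equations are $\hat\xi_i=\tau_{i-1}-\tau_i$. With $\tau_i=\Lambda y_i$, they become
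$$2y_i-y_{i-1}-y_{i+1}=1-\Lambda^{-1}\log y_i,\qquad1\le i<n.$$
The implicit function theorem gives
$$y=y^0+\Lambda^{-1}y^1+O(\Lambda^{-2}),\qquad y_i^0=i(n-i)/2.$$
Each $y^1_i$ is a rational linear combination of the numbers $\log y_l^0$.

The block with weights $y^0$ acts by
$$f_i\mapsto y^0_{i-1}(f_i-f_{i-1})-y_i^0(f_{i+1}-f_i).$$
It sends the polynomial $i^k$ to $\frac12k(k+1)i^k$ plus lower powers. Its eigenvalues $k(k+1)/2$, $0\le k<n$, are therefore simple and have rational eigenvectors. By first-order perturbation theory, the eigenvalues of the block of $\mathcal M$ are
$$\mu_{n,k}=\tfrac12k(k+1)\Lambda+\beta_{n,k}+O(\Lambda^{-1}),$$
where $\beta_{n,k}$ is a rational linear combination of logarithms of positive rationals.

If $k\ne k'$, the difference $\mu_{n,k}-\mu_{n',k'}$ diverges. If $k=k'$, it tends to $\beta_{n,k}-\beta_{n',k}$. This limit cannot equal $1$, because no positive integer power of $e$ is rational. ∎

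### B. The soliton and its small eigenvalues

Let $S=\sqrt2\operatorname{sech}X$, $S_i=S(X-\xi_i)$ and $V_\xi=\sum\sigma_iS_i$, with $|\xi-\xi^0|\le1$. We use
$$\int S^2=4,\qquad\int S^4=\frac{16}3,\qquad\int S^3(X)S(X-d)\,dX=16e^{-d}+O(de^{-3d}).\tag{13}$$
Neighbours in one cell have $e^{-d_i}=O_*(\varepsilon^2)$. Overlaps between different cells are exponentially small in $1/\varepsilon$.

The operator $-\partial^2+1-3S^2$ has spectrum $\{-3,0\}\cup[1,\infty)$, and $-\partial^2+1-S^2$ has spectrum $\{0\}\cup[1,\infty)$. Localization near the separated peaks gives the following for any $U=V_\xi+o(1)$ in $H^2$:

- $L_+$ has $N$ eigenvalues near $-3$, and $N$ near $0$ with eigenspace close to $\operatorname{span}\{S_i'\}$.
- $L_-$ has $N$ eigenvalues near $0$, with eigenspace close to $\operatorname{span}\{S_i\}$.
- The rest of both spectra lies above $1/2$.

Thus the linearization at $V_\xi$ is uniformly invertible on the orthogonal complement of the $S_i'$. The residual of $V_\xi$ is $O_*(\varepsilon^2)$ in $L^2$. The contraction principle solves the equation modulo the $S_i'$ and gives $U_\xi=V_\xi+O_*(\varepsilon^2)$ in $H^2$. As usual in this reduction, critical points of the action of $U_\xi$ with respect to $\xi$ are exact solutions.

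The actions of $U_\xi$ and $V_\xi$ differ by $O_*(\varepsilon^4)$. By (13), both equal
$$\mathrm{const}+16F(\xi)+O_*(\varepsilon^4).$$
Since $F''\ge h$, there is an interior minimum at $\xi=\xi^0+O_*(\varepsilon)$. Let $U$ be the resulting soliton.

Let $\Pi_\pm$ be the spectral projections of $L_\pm$ for the eigenvalues near $0$. Put $f_i=\sigma_i\Pi_+S_i'$ and $g_i=\sigma_i\Pi_-S_i$. The functions
$$L_+S_i'=3(S_i^2-pU^2)S_i',\qquad L_-S_i=(S_i^2-pU^2)S_i$$
are $O_*(\varepsilon^2)$ in $L^2$. Hence $f_i-\sigma_iS_i'$, $g_i-\sigma_iS_i$ and $L_\pm\Pi_\pm$ are all $O_*(\varepsilon^2)$. We claim that
$$\big(\langle L_+f_i,f_l\rangle\big)=16h(1+\mathcal M)+O_*(\varepsilon^3),\qquad\big(\langle L_-g_i,g_l\rangle\big)=-16h\mathcal M+O_*(\varepsilon^3).\tag{14}$$

For neighbours $i$ and $l=i+1$ in one cell, the two entries are, up to $O_*(\varepsilon^4)$,
$$3\int S_l^2S_l'S_i'=-16e^{-d_i},\qquad\int S_l^3S_i=16e^{-d_i}.$$
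All other off-diagonal entries are $O_*(\varepsilon^4)$.

The diagonal entries are fixed by the row sums. We have $\sum f_l=\Pi_+U'+O_*(\varepsilon^2)$ and $\sum g_l=U+O_*(\varepsilon^2)$, while $L_+U'=p'U^3$ and $L_-U=0$. Up to $O_*(\varepsilon^4)$, the row sums are therefore
$$-12h\int\hat XS_i^3S_i'\,dX=16h\qquad\text{and}\qquad0.$$
This proves (14). In particular, $\operatorname{ind}L_+=N$ and $\|L_+^{-1}\|=O(1/h)$.

Next we check that $U$ has the prescribed code. In the new variables, $\Theta=\kappa\ell\int pU^2dX$, and $\kappa\ell\to1$ near the centre of a cell. So an occupied cell is active, and its core begins and ends within a bounded distance of its first and last peaks. Its symbol has the sign of $n_j$ and modulus at least $|n_j|$. By Theorem 3, the moduli of all symbols sum to $\operatorname{ind}L_+=N$. The code is therefore $(n_j)$, and by Theorem 1, $U$ is the only solution with this code.

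Finally, in $L^2$ we have
$$L_-[(X-\xi_i)S_i]=-2S_i'+O_*(\varepsilon^2),\qquad L_+[S_i+(X-\xi_i)S_i']=-2S_i+O_*(\varepsilon^2).$$
It follows that, up to $O_*(\varepsilon^2)$,
$$\langle L_-^{-1}(1-\Pi_-)f_i,f_l\rangle=\delta_{il},\qquad\langle L_+^{-1}(1-\Pi_+)g_i,g_l\rangle=-\delta_{il},\qquad\langle f_i,g_l\rangle=0.\tag{15}$$
Since $\Pi_+U=O_*(\varepsilon^2)$ and $\|L_+^{-1}\|=O(\varepsilon^{-2})$, we also obtain
$$\langle L_+^{-1}U,U\rangle=-N+O_*(\varepsilon^2)<0.\tag{16}$$

### C. Proof of Theorem 4

For real $\Omega$, the solutions of (12) form the kernel of the self-adjoint operator
$$\mathcal T(\Omega)=\begin{pmatrix}L_+&-\Omega\\-\Omega&L_-\end{pmatrix}.$$
Let $\Omega=4\sqrt{ht}$ with $0<t\le C\Lambda$. On the complement of the range of $\Pi_+\oplus\Pi_-$, the compression of $\mathcal T$ is uniformly invertible and has index $N$. By (14) and (15), its Schur complement in the basis $f_i,g_i$ is
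$$16h\begin{pmatrix}1+\mathcal M-t&0\\0&t-\mathcal M\end{pmatrix}+O_*(\varepsilon^3).$$
Let $\mu$ run over the eigenvalues of $\mathcal M$, with multiplicity. Whenever $t$ is at least $\eta$ away from all $\mu$ and $\mu+1$, we get
$$\operatorname{ind}\mathcal T=N+\#\{\mu+1<t\}+\#\{\mu>t\}.\tag{17}$$

By Theorem 3, $\operatorname{ind}\mathcal T\ge2N-1$ for sufficiently small $\Omega>0$. At $t=1/2$, formula (17) gives $2N-r$. So the index drops by at least $r-1$ on $0<t<1/2$.

Now take the union of the intervals $(\mu-\eta,\mu+\eta)$ over $\mu\ne0$. By Lemma 7, it stays at least $2\eta$ away from every $\mu'+1$. By (17), the index drops by a total of $N-r$ across its components. Altogether, at least $N-1$ upward crossings of zero occur among the eigenvalues of $\mathcal T(\Omega)$ for $\Omega>0$.

These eigenvalues form analytic branches with isolated zeros. At a zero, their derivatives are the eigenvalues of the form $-2\langle v,w\rangle$ on $\ker\mathcal T(\Omega)$. An upward crossing has nonnegative derivative. We can therefore choose subspaces of these kernels, at positive frequencies and of total dimension $N-1$, on which
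$$\langle L_+v,v\rangle=\langle L_-w,w\rangle=\Omega\langle v,w\rangle\le0.$$

The components $v$ are eigenfunctions of $L_-L_+$, and the components $w$ are eigenfunctions of $L_+L_-$, with eigenvalue $\Omega^2$. Eigenfunctions with eigenvalues $z_1\ne\bar z_2$ are orthogonal for the form of $L_+$ in the first case and of $L_-$ in the second.

Adjoin $L_+^{-1}U$ to the $v$'s and $U$ to the $w$'s; both belong to the eigenvalue $0$. By (16), we obtain an $N$-dimensional space on which $L_+\le0$, and another on which $L_-\le0$.

Suppose that (12) has an eigenvector $(v,w)$ with nonreal $\Omega$. Then $\Omega^2\notin[0,\infty)$, while
$$\langle L_+v,v\rangle\langle L_-w,w\rangle=\Omega^2|\langle v,w\rangle|^2.$$
The two factors on the left are real and cannot both be positive. So $v$ or $w$ enlarges one of our nonpositive spaces to dimension $N+1$. But by Theorem 3, each of $L_\pm$ has exactly $N$ nonpositive eigenvalues. This contradiction proves Theorem 4. ∎

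**Corollary.** *Let $\nu\ge\nu_1$ and $n\ge1$. There is exactly one soliton with code $(\dots,0,n,0,\dots)$ centred in $I$. It has $n-1$ zeros, and it is even for odd $n$ and odd for even $n$. For each $\alpha$ and $n$, it is spectrally stable when $|\omega|$ is large.*

The parity follows from uniqueness, since reflection multiplies the symbol by $(-1)^{n-1}$. The case $n=2$ is the dipole of Ref. [2]. The cases $n\ge3$ show that the instability of higher single-cell solitons observed there does not persist as $\omega\to-\infty$.

## V. Conclusion

For large $\nu$, the nonsingular real stationary states of Eq. (1) are in one-to-one correspondence with the integer sequences, as conjectured in Ref. [2]. For small $\nu$ this classification is false. When $\alpha$ is close to $-1$, the classification covers the whole range $\omega<0$, so no soliton branch folds or bifurcates there.

Stability at large $|\omega|$ depends only on the signs in the code. If the numbers of peaks in $r$ chosen cells are prescribed, there are exactly $2^r$ solitons. Precisely two of them, which differ by an overall sign, are spectrally stable.

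We have not evaluated $\nu_1$, so the theorems do not certify the particular moderate parameters simulated in Ref. [2]. The frequency threshold in Theorem 4 depends on the code, and nonlinear stability is not addressed.
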